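\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rep}{\rightarrow}
\newcommand{\nrep}{\nrightarrow}

\begin{document}
\title[Universality for prescribed scale and norm group]{On $n$-universal quadratic forms for prescribed scale and norm group over dyadic local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 2$, and let $\cL$ be any class of quadratic lattices over a dyadic local field that is closed under orthogonal sums and sublattices. We give explicit necessary and sufficient conditions for an arbitrary lattice, inside $\cL$ or not, to represent every member of $\cL$ of rank $n$. The known criteria for $n$-universal and classic $n$-universal lattices are special cases.
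\end{abstract}
\maketitle

\section{Introduction}

Local criteria for $n$-universality are the basic input for the corresponding problem over number fields. Over non-dyadic fields they are due to Xu and Zhang \cite{XZ} and to He, Hu and Xu \cite{HHX}. Over unramified dyadic fields they are due to He and Hu \cite{HH1}. Over a general dyadic field, Beli \cite{B20} characterized the universal integral lattices through his bases of norm generators (BONGs). For $n\ge2$, He and Hu \cite[Theorem 1.1]{HH2} then found the integral lattices that represent all integral lattices of rank $n$, and He \cite[Theorem 1.1]{He} found the classic integral lattices that represent all classic integral lattices of rank $n$.

We extend He's theorem in two ways. First, the classic integral lattices are replaced by any class closed under orthogonal sums and sublattices. Examples are the lattices with given bounds on scale and norm, and the lattices represented by sums of squares. Second, no hypothesis is placed on the representing lattice. This is new even in the classic case, where it brings in conditions that have no counterpart in \cite{He,HH2} (Example \ref{ex}).

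As in \cite{He,HH2}, the main tool is Beli's representation theorem \cite{B06,B19}; representations by modular lattices had been treated earlier by Riehm \cite{Ri}. Our test lattices generalize those of \cite[Definition 2.6]{He}. The new ingredients for sufficiency are Lemmas \ref{lem:ineq}(iii) and \ref{lem:rigid}. They hold for all members of the class, so its maximal members never have to be classified. We do not address minimal testing sets.

Let $F$ be a finite extension of $\mathbb{Q}_2$ with ring of integers $\cO$ and prime ideal $\fp=\pi\cO$, and let $e=\ord 2$. For $c\in F^\times$ put $d(c)=\ord(c^{-1}\mathfrak{d}(c))$, where $\mathfrak d$ is the quadratic defect, and fix a unit $\Delta$ with $d(\Delta)=2e$. Spaces and lattices are non-degenerate, with $Q(x)=B(x,x)$. We write $\fs N$ and $\fn N$ for the scale and the norm of $N$, $\HH$ for the hyperbolic plane, and $N\rep M$ if $M$ represents $N$. Other notation follows \cite{OM}.

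Fix integers $t$ and $v$, and define $f$, so that
\[
0\le t\le e,\qquad f=e-t,\qquad 1\le v\le f+1,\qquad v\text{ is odd}.
\]
Note that $v<2e$. Put $\fg=\{\xi^2+\eta\mid \xi\in\cO,\ \eta\in\fp^v\}$ and
\[
\cL=\cL(t,v)=\{N\mid \fs N\subseteq\fp^{-t},\ Q(N)\subseteq\fg\}.
\]
Thus $\cL(0,1)$ consists of the classic integral lattices and $\cL(e,1)$ of the integral lattices. The sums of squares correspond to $t=0$ and $v\in\{e,e+1\}$. We call a lattice \emph{$(\cL,n)$-universal} if it represents all members of $\cL$ of rank $n$. For $c\in F^\times$ let
\[
u(c)=\max\{0,v-d(c)\}.
\]
This is the least order of an element of $\fg\cap cF^{\times2}$.

Let $M\cong\prec a_1,\dots,a_m\succ$ relative to a good BONG, with Beli's invariants $R_i=\ord a_i$ and $\alpha_i$ (see Section \ref{sec:pre}), and set $\alpha_0=\alpha_m=\infty$. Put
\begin{gather*}
V_i=[a_1,\dots,a_i],\qquad D_i=(-1)^{\lfloor i/2\rfloor}a_1\cdots a_i,\\
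\delta_i=\min\{d(D_i),\alpha_i,2e\},\qquad
\theta_i=\min\{d(-a_ia_{i+1}),\alpha_{i-1},\alpha_{i+1}\}.
\end{gather*}
For even $n$, write $h=d(D_{n+2})$ and define $\sigma$ by the first line that applies:
\[
\sigma=\begin{cases}
\max\{v-h,\ (1-h)/2-t\}&\text{if }h<2e,\\
\infty&\text{if $n=2$ and }V_4\cong\HH^2,\\
1-e-t&\text{if }V_{n+2}\cong\HH^{n/2+1}\text{ or }\HH^{n/2}\perp[\pi^f,-\Delta\pi^f],\\
-e-t&\text{otherwise.}
\end{cases}
\]
For odd $n$ and $c\in F^\times$, put
\begin{align*}
\rho(c)&=\min\{d(cD_{n+2}),\alpha_{n+2}\},\\
G(c)&=R_{n+1}+\min\{\delta_{n+1}-u(c),\ e+t,\ R_{n+2}+2t+\rho(c)\}.
\end{align*}

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $M$ be integral. Then $M$ is $(\cL,n)$-universal if and only if
\begin{itemize}
\item $m\ge n+3$, or $n=2$ and $FM\cong\HH^2$; and
\item $M$ satisfies $J^0$ and $J^E(n)$ if $n$ is even, and $J^0$, $J^E(n-1)$ and $J^O(n)$ if $n$ is odd.
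\end{itemize}
The conditions are the following.

\smallskip\noindent
$J^0$: $R_1=0$, $d(a_1)\ge\alpha_1$ and $R_2+\delta_2\le v$. If $R_3>0$, then $R_3+\delta_3\le v$. If $R_3>0$ and $R_3+\delta_2+\delta_3>2e$, then $V_2$ represents $1$.

\smallskip\noindent
$J^E(n)$, for even $n$:
\begin{enumerate}
\item[\rm(E1)] $R_{n+1}\le f$ and $R_n+R_{n+1}\le-2t$. Moreover $R_{n+1}=0$, or $R_{n+1}+\delta_{n+1}\le v$, or $R_{n+1}+R_{n+2}\le-2t$.
\item[\rm(E2)] $\delta_n\ge R_{n+1}+\min\{R_{n+2}+\delta_{n+2}+2t,\ e+t\}$.
\item[\rm(E3)] $R_{n+2}+\delta_{n+2}\le f+\iota$. Here $\iota=1$ if $V_{n+1}\cong\HH^{n/2}\perp[D_{n+1}]$ and $\ord D_{n+1}\equiv f\pmod 2$, and $\iota=0$ otherwise.
\item[\rm(E4)] If $d(D_{n+2})<\min\{\alpha_{n+2},2e\}$ and $\sigma<R_{n+2}$, then $R_{n+2}+\alpha_{n+2}+\Lambda\le2e$. Here $\Lambda$ is the largest of $-\sigma$ and the numbers
\[
\min\{\alpha_{n+1}-S,\ \delta_{n+2}-u(D_{n+1}),\ \delta_{n+2}+2t+S\},
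\]
where $\sigma\le S<R_{n+2}$ and $S\equiv R_{n+2}\pmod 2$.
\item[\rm(E5)] If $m\ge n+3$, then $R_{n+3}\le2e+\max\{R_{n+2},\sigma\}$.
\end{enumerate}

\noindent
$J^O(n)$, for odd $n$:
\begin{enumerate}
\item[\rm(O1)] $R_n=0$ or $R_n+R_{n+1}\le-2t$.
\item[\rm(O2)] One of the following holds:
\begin{enumerate}
\item[\rm(a)] $R_{n+1}\le-e-t$;
\item[\rm(b)] $R_{n+1}+R_{n+2}>-2t$, $R_{n+1}+\delta_{n+1}\le v$ and $G(1)\le\delta_n$;
\item[\rm(c)] $R_{n+1}+R_{n+2}\le-2t$ and $\max\{G(1),G(D_{n+2})\}\le\theta_{n+1}$.
\end{enumerate}
\item[\rm(O3)] Suppose that $c\in\{1,D_{n+2}\}$ satisfies
\begin{equation}\label{critical}
u(c)<R_{n+2},\qquad R_{n+2}+\rho(c)>\max\{2e+u(c)-\delta_{n+1},\ f\}.
\end{equation}
Then
\begin{gather}
R_{n+2}+\rho(c)=f+1,\quad \ord c\equiv f\ (\mathrm{mod}\ 2),\quad \HH^{(n-1)/2}\perp[c]\rep V_{n+1},\label{exc1}\\
d(D_{n+1})+\max\{\rho(c),\ v+e+t-\delta_{n+1}\}>2e.\label{exc2}
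\end{gather}
\item[\rm(O4)] $R_{n+3}\le2e+\max\{R_{n+2},u(D_{n+2})\}$.
\end{enumerate}
\end{thm}

The next result shows that neither the shape of $\cL$ nor the integrality of $M$ restricts the generality. Classes of unbounded scale may be ignored, since they admit no universal lattice.

\begin{thm}\label{thm:reduction}
\begin{enumerate}
\item[\rm(i)] Let $\mathcal K$ be a nonempty class of nonzero lattices of bounded scale. Suppose that it is closed under orthogonal sums and contains every nonzero lattice represented by one of its members. Then, after all forms are scaled by one constant, $\mathcal K=\cL(t,v)$ for some $t$ and $v$.
\item[\rm(ii)] Let $M$ be any lattice. As long as $\fn M=\fp^r$ with $r<0$, replace $M$ by the preimage of a maximal subspace of $M/\fp M$ on which $\pi^{-r}Q$ vanishes modulo $\fp$. This process ends with an integral lattice $M^\flat$ that represents the same integral lattices as $M$. Thus $M$ is $(\cL,n)$-universal if and only if $M^\flat$ satisfies the conditions of Theorem \ref{thm:main}.
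\end{enumerate}
\end{thm}

The criterion is much shorter when $M$ itself belongs to the class.

\begin{cor}\label{cor}
Suppose that $v\le f$ and $M\in\cL$. Let $n\ge2$ and let $k$ be the largest even integer with $k\le n$. Then $M$ is $(\cL,n)$-universal if and only if $m\ge n+3$ and the following hold.
\begin{enumerate}
\item[\rm(i)] $(R_1,\dots,R_{k+1})=(0,-2t,0,\dots,-2t,0)$.
\item[\rm(ii)] $R_{k+2}+\delta_{k+2}=v$ and $R_{k+3}-R_{k+2}\le2e$.
\item[\rm(iii)] If $n$ is odd, then $R_{n+3}-R_{n+2}\le2e$, and $R_{n+2}+\rho(c)+\delta_{n+1}\le2e+u(c)$ for each $c\in\{1,D_{n+2}\}$ with $u(c)<R_{n+2}$.
\end{enumerate}
\end{cor}

\begin{re}
The case $(t,v)=(0,1)$ of Corollary \ref{cor} is He's criterion; compare \cite[Theorems 4.1 and 5.1]{He}. The case $(t,v)=(e,1)$ of Theorem \ref{thm:main} is the criterion of He and Hu. Neither is used in our proofs.
\end{re}

\begin{ex}\label{ex}
(i) The form $X_1X_2+\pi X_3X_4$ has $(R_i)=(0,-2e,1,1-2e)$ and $(\delta_2,\delta_3,\delta_4)=(2e,0,2e)$. It is $(\cL(t,1),2)$-universal exactly when $t<e$. So it represents all binary classic integral lattices, which no quaternary classic integral lattice does \cite[Proposition 4.6]{HHX}.

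(ii) Let $e\ge3$, $z\ge3$ and $(t,v)=(0,1)$, and consider
\[
X_1X_2+X_3^2+\pi^3X_4^2-\pi^zX_5^2.
\]
Here $(R_i)=(0,-2e,0,3,z)$. For $n=2$, conditions $J^0$ and (E1)--(E3) hold, (E5) reads $z\le2e+3$, and (E4) reads $\alpha_4\le2e-3$. Hence the form represents all binary classic integral lattices if and only if $z\le2e$ and $z\ne2e-1$.
\end{ex}

Section \ref{sec:pre} recalls Beli's theory and describes $\cL$ in terms of BONGs. Section \ref{sec:suff} reduces the representation conditions to those at the last index. These are analyzed in Section \ref{sec:even} for even $n$ and in Section \ref{sec:odd} for odd $n$. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:reduction} in Section \ref{sec:red}.

\section{Preliminaries}\label{sec:pre}

From now on congruences between integers are modulo $2$, and determinants are taken modulo squares. The function $d$ takes the values $0,1,3,\dots,2e-1,2e,\infty$, and $d(c)=0$ exactly when $\ord c$ is odd. It satisfies the domination principle $d(ab)\ge\min\{d(a),d(b)\}$. The Hilbert symbol $(a,b)$ equals $1$ if $d(a)+d(b)>2e$. For a non-square $a$ there is $\varepsilon$ with
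\begin{equation}\label{dual}
d(\varepsilon)=2e-d(a),\qquad(\varepsilon,a)=-1,
\end{equation}
and we take $\varepsilon$ to be a unit if $d(a)<2e$. See \cite[\S1.1]{B20}.

The following is a consequence of \cite[63:20, 63:21]{OM}.

\begin{lem}\label{lem:space}
Let $W$ be a space of dimension $n$.
\begin{enumerate}
\item[\rm(i)] If $W'\not\cong W$ has the same dimension and determinant, then a space of dimension $n+1$ represents exactly one of $W$ and $W'$.
\item[\rm(ii)] If $\dim V=n+2$, then $W\nrep V$ if and only if $\det V=-\det W$ and $V\not\cong W\perp\HH$.
\end{enumerate}
\end{lem}

We recall the facts on BONGs that we need from \cite{B03,B10}; they are summarized in \cite[\S1]{B20}. An orthogonal basis with values $a_1,\dots,a_m$ is a good BONG of a lattice $M$, which is then unique, if and only if
\begin{equation}\label{good}
R_i\le R_{i+2},\qquad R_{i+1}-R_i\ge-2e,\qquad R_{i+1}-R_i+d(-a_ia_{i+1})\ge0
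\end{equation}
for all $i$. In particular, $R_{i+1}\le R_i$ implies $R_{i+1}\equiv R_i$. We have $\ord\fn M=R_1$ and $\ord\fs M=\min\{R_1,(R_1+R_2)/2\}$. If $R_i\le R_{i+1}$, then $M$ splits orthogonally after the $i$th entry. For $1\le i<m$, the number $\alpha_i$ is the minimum of $(R_{i+1}-R_i)/2+e$ and the numbers
\begin{equation}\label{alpha}
\begin{aligned}
&R_{i+1}-R_j+d(-a_ja_{j+1})&&(1\le j\le i),\\
&R_{j+1}-R_i+d(-a_ja_{j+1})&&(i\le j<m).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:alpha}
\begin{enumerate}
\item[\rm(i)] The sequences $R_i+R_{i+1}$ and $R_i+\alpha_i$ are non-decreasing, and $\alpha_i-R_{i+1}$ is non-increasing.
\item[\rm(ii)] We have $\alpha_i\ge0$, with equality if and only if $R_{i+1}-R_i=-2e$. Also $\alpha_i>2e$ if and only if $R_{i+1}-R_i>2e$, and otherwise $\alpha_i\in\mathbb Z$.
\item[\rm(iii)] $\alpha_i=\min\{(R_{i+1}-R_i)/2+e,\ R_{i+1}-R_i+\theta_i\}$. In particular, $R_i+R_{i+1}\le-2t$ implies $R_i+\alpha_i\le f$.
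\item[\rm(iv)] $\theta_i\ge R_i-R_{i+1}+\alpha_i$ and $\delta_{i\pm1}\ge\min\{\delta_{i\mp1},\theta_i\}$.
\item[\rm(v)] If $M$ is integral and $j\ge 2$ is even, then $R_j+\delta_j\ge\alpha_{j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i)--(iii) see \cite[\S\S1.3, 1.4]{B20}. Part (iv) follows from (iii) and $D_{i-1}D_{i+1}=-a_ia_{i+1}$. For (v), note that $R_k\ge0$ for odd $k$. So $\alpha_{j-1}-R_j$ is at most $d(-a_ka_{k+1})$ for odd $k<j$ by \eqref{alpha}, at most $\alpha_j$ by (i), and at most $e-(R_{j-1}+R_j)/2\le2e$.
\end{proof}

For a second lattice $N\cong\prec b_1,\dots,b_n\succ$, let $S_j,\beta_j,W_j,E_j$ be the analogues of $R_j,\alpha_j,V_j,D_j$. Put
\[
\eta_0=b_1,\qquad\eta_k=-b_kb_{k+1}\quad(1\le k<n),\qquad d_k=d(\eta_k).
\]
Then $E_j$ is the product of the $\eta_k$ with $k<j$ and $k\not\equiv j$. Let
\[
r_{i,j}=\min\{d(D_iE_j),\alpha_i,\beta_j\}.
\]
The domination principle gives
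\begin{equation}\label{dom}
\min\{r_{i,j},2e\}>\delta_i\quad\Longrightarrow\quad\delta_i=d(D_i)=d(E_j)<\min\{\alpha_i,2e\}.
\end{equation}
Finally, let $A_j$ be the minimum of
\[
\frac{R_{j+1}-S_j}2+e,\quad R_{j+1}-S_j+r_{j+1,j-1},\quad R_{j+1}+R_{j+2}-S_{j-1}-S_j+r_{j+2,j-2},
\]
the third term being omitted for $j=1$. The first two terms show that
\begin{equation}\label{Atrunc}
A_j\le\max\bigl\{0,\ R_{j+1}-S_j+\min\{r_{j+1,j-1},2e\}\bigr\}.
\end{equation}

Beli's theorem was announced in \cite[Theorem 4.5]{B06} and proved in \cite[Theorem 2.1]{B19}. We use the version in \cite[Theorem 2.8]{HH2}, with the index of its last two conditions shifted by one.

\begin{thm}[Beli]\label{thm:beli}
Let $m\ge n+2$. Then $N\rep M$ if and only if $FN\rep FM$ and the following hold at every index $1\le j\le n$.
\begin{enumerate}
\item[\rm(B1)] $R_j\le S_j$, or $j>1$ and $R_j+R_{j+1}\le S_{j-1}+S_j$.
\item[\rm(B2)] $r_{j,j}\ge A_j$.
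\item[\rm(B3)] If $R_{j+2}>S_j$ and $r_{j+1,j-1}+r_{j+2,j}+R_{j+2}-S_j>2e$, then $W_j\rep V_{j+1}$.
\item[\rm(B4)] If $j\le m-3$ and $S_{j+1}\ge R_{j+3}>S_j+2e\ge R_{j+2}+2e$, then $W_j\rep V_{j+2}$. Here $S_{n+1}=\infty$.
\end{enumerate}
\end{thm}

If $m\ge n+3$ and $N\rep M$, it follows that
\begin{equation}\label{far}
FN\nrep V_{n+2}\quad\Longrightarrow\quad R_{n+3}\le2e+\max\{R_{n+2},S_n\}.
\end{equation}
Indeed, this is (B4) if $S_n\ge R_{n+2}$. Otherwise, $E_n=D_{n+2}$ gives $r_{n+2,n}=\alpha_{n+2}$, and (B3) forces $\alpha_{n+2}<2e$.

We turn to the class $\cL$. A nonzero $c\in\cO$ lies in $\fg$ if and only if $\ord c+d(c)\ge v$. The left side is odd or at least $2e$, so $v$ may be replaced here by $v-1$. Hence $\fg$ is the set of squares modulo $\fp^{v-1}$. It is therefore an additive group, and it contains $\fp^{v-1}\supseteq\fp^f=2\fp^{-t}$.

\begin{lem}\label{lem:class}
We have $N\in\cL$ if and only if $S_1\ge0$, $S_1+S_2\ge-2t$ (when $n\ge2$), and
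\begin{equation}\label{class}
d_k\ge\min\{v-S_{k+1},2e\}\qquad(0\le k<n).
\end{equation}
\end{lem}

\begin{proof}
The first two conditions say that $\fn N\subseteq\cO$ and $\fs N\subseteq\fp^{-t}$, and we assume them. Then $S_j\ge-e-t$ for all $j$ by \eqref{good}. Also $N\in\cL$ if and only if $Q$ takes values in $\fg$ on a basis of $N$.

Split $N$ after every index $k$ with $S_k\le S_{k+1}$. The resulting blocks have rank at most $2$. Let $x_k,x_{k+1}$ be the BONG of a binary block. Then $x_k,\ \xi x_k+x_{k+1}$ is a basis of the block, where $\xi$ is chosen so that $\xi^2b_k+b_{k+1}$ has order $S_{k+1}+d_k$. If $d_k\ge2e$, this value lies in $\fp^f\subseteq\fg$. If $d_k<2e$, its order is greater than $S_k$ and of the opposite parity. An element of odd order lies in $\fg$ exactly when its order is at least $v$. So the block lies in $\cL$ if and only if $b_k\in\fg$ and \eqref{class} holds at $k$.

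At $k=0$, \eqref{class} says that $b_1\in\fg$. Now suppose that a block lying in $\cL$ ends at $k<n$. If it is unary, write $-b_k=(-1)b_k$ and note that $d(-1)\ge e$ implies $d(-1)\ge v$. If it is binary, write $-b_k=b_{k-1}\eta_{k-1}$. In both cases $d(-b_k)\ge\min\{v-S_{k+1},2e\}$. Hence \eqref{class} holds at $k$ if and only if $b_{k+1}\in\fg$. The lemma follows by induction on the number of blocks.
\end{proof}

\begin{lem}\label{lem:ineq}
Let $N\in\cL$ have rank $n\ge2$, and put $\lambda=\beta_{n-1}-S_n$.
\begin{enumerate}
\item[\rm(i)] For all $j$ we have $S_j\ge-e-t$, $S_j+S_{j+1}\ge-2t$, $S_j+\beta_j\ge\min\{v,f\}$ and $d(E_j)\ge\min\{v-S_j,2e\}$. For odd $j$ we have $S_j\ge u(E_j)\ge0$.
\item[\rm(ii)] We have $\lambda\le e+t$, $d_k\ge S_k+\lambda$ for $1\le k<n$, and $d(E_i)\ge S_1+\lambda$ for even $i$.
\item[\rm(iii)] Let $\{i,j\}=\{n-1,n\}$ with $i$ even. If $d(E_i)<2e$, then $\lambda\le d(E_i)-u(E_j)$.
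\item[\rm(iv)] Let $n\ge3$ and $\nu=\beta_{n-2}-S_{n-1}-S_n-2t$. Then $d_{n-1}\ge\nu$. If $n$ is even, then also $d(E_{n-2})\ge\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from \eqref{good}, \eqref{alpha}, \eqref{class} and domination, together with $S_j+\beta_j\ge S_1+\beta_1$. (For (ii), compare \cite[Lemma 2.9]{HH2}.)

Part (iii) follows from (ii) if $u(E_j)=0$, so let $d(E_j)<v$. There are an odd index $k$ with $d_k\le d(E_i)$ and an even index $k'$ with $d_{k'}\le d(E_j)$. Call the smaller one $p$ and the larger one $q$. Since $d_p<2e$, we have $d_p\ge v-S_{p+1}$. Since $q\equiv p+1$, we have $d_q\ge S_q+\lambda\ge S_{p+1}+\lambda$. Adding these gives $d(E_i)+d(E_j)\ge v+\lambda$.

For (iv), \eqref{alpha} gives $d_{n-1}\ge\beta_{n-2}+S_{n-2}-S_n$, and $S_{n-2}\ge-2t-S_{n-1}$. If $n$ is even and $k\le n-3$ is odd, then $d_k\ge\beta_{n-2}-S_{n-1}+S_k$ and $S_k\ge-2t-S_{k+1}\ge-2t-S_n$.
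\end{proof}

Equality in the bound $\lambda\le e+t$ constrains the space $FN$.

\begin{lem}\label{lem:rigid}
Let $N\in\cL$ have rank $n\ge2$, with $\beta_{n-1}-S_n=e+t$. Let $\ord c\equiv f$. Assume that $d(cE_{n-1})\ge\beta_{n-1}$ if $n$ is even, and that $c=E_n$ if $n$ is odd. Then $FN\rep\HH^{\lfloor n/2\rfloor}\perp[c]$.
\end{lem}

\begin{proof}
The hypothesis forces $S_{n-1}+S_n=-2t$. Hence $S_j=w$ for odd $j$ and $S_j=-2t-w$ for even $j$, where $0\le w\le f$. For odd $j$ we have $\ord E_j\equiv w$. We claim that $w\equiv f$. This is clear for odd $n$. For even $n$ we have $\beta_{n-1}=f-w$, so either $w=f$ or $d(cE_{n-1})>0$, and the claim follows.

Let $\Gamma$ be the group of all $a$ of even order with $d(a)\ge f-w$. Since $f-w$ is even and less than $2e$, in fact $d(a)>f-w$ on $\Gamma$. By Lemma \ref{lem:ineq}(ii), $\Gamma$ contains all $\eta_l$ with $l\ge1$. By the hypothesis on $c$, it then contains $cb_l$ for all odd $l$.

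For odd $l$ we have $d_l\ge2e-(f-w)$, so $(a,\eta_l)=1$ for all $a\in\Gamma$. Taking $a=cb_lE_{l-1}$ gives
\[
[b_l,b_{l+1}]\cong[b_l,-b_l\eta_l]\cong[cE_{l-1},-cE_{l+1}].
\]
Summing over $l$ yields $W_{2k}\perp[cE_{2k}]\cong\HH^k\perp[c]$, where $k=\lfloor n/2\rfloor$. For odd $n$ we have $b_n=cE_{2k}$, so the lemma follows in both cases.
\end{proof}

\section{Reduction of $N\rep M$ to the last index}\label{sec:suff}

In Sections \ref{sec:suff}--\ref{sec:proof} the lattice $M$ is integral. If $M$ satisfies $J^0$ and $N\in\cL$, then
\begin{equation}\label{r31}
R_3>S_1\quad\Longrightarrow\quad r_{3,1}\le\delta_3.
\end{equation}
This follows from \eqref{dom}, because $d(b_1)\ge v-S_1>v-R_3\ge\delta_3$.

\begin{lem}\label{lem:one}
If $m\ge4$, $R_4\le2e$ and $J^0$ holds, then $M$ is $(\cL,1)$-universal.
\end{lem}

\begin{proof}
Let $N=\langle b_1\rangle$ with $b_1\in\fg$. Clearly $FN\rep FM$, (B1) holds and (B4) is void. We have $A_1\le\alpha_1\le d(a_1)$ by Lemma \ref{lem:alpha}(iii), and $A_1\le\max\{0,v-S_1\}\le d(b_1)$ by \eqref{Atrunc}. This gives (B2).

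Under the hypothesis of (B3), \eqref{r31} gives $\delta_2+\delta_3+R_3-S_1>2e$. Then $V_2\cong[1,-D_2]$ by $J^0$, and $d(D_2)+d(b_1)\ge\delta_2+v-S_1>2e$. So $V_2$ represents $b_1$.
\end{proof}

The next proof combines the truncation used in \cite[Lemma 3.9]{He} with the estimates behind Beli's non-essential indices \cite[\S4]{B06}.

\begin{lem}\label{lem:step}
Let $m\ge n+2\ge4$, and let $M$ be $(\cL,n-1)$-universal. Suppose that $M$ satisfies $J^0$, that it satisfies {\rm(E1)} for the largest even integer not exceeding $n$, and that it satisfies {\rm(O1)} if $n$ is odd. Then {\rm(B1)--(B4)} hold at all indices $j<n$, for every $N\in\cL$ of rank $n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:class}, $N'=\prec b_1,\dots,b_{n-1}\succ$ lies in $\cL$, so $N'\rep M$. By \eqref{alpha}, the numbers $\beta_j$, $r_{i,j}$ and $A_j$ do not decrease when $N$ is replaced by $N'$. So the conditions for $N'$ give everything except the inequalities $A_j\le\beta_j$ for $j<n$.

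If $j\ge2$ and $R_{j+1}\le S_{j-1}$, then $A_j\le S_{j-1}+\beta_{j-1}-S_j\le\beta_j$. If $j\ge3$ and $R_{j+1}+R_{j+2}\le-2t$, then $A_j\le S_{j-2}+\beta_{j-2}-S_j\le\beta_j$. By (E1) and (O1), only two cases remain.

The first is $j=2$ with $R_3>S_1$ and $R_3+R_4\le-2t$. By \eqref{r31}, $J^0$ and Lemma \ref{lem:alpha}(iii),
\[
S_2+A_2\le R_3+\delta_3\le\min\{v,f\}\le S_2+\beta_2.
\]
The second is $j=1$. Since $R_2+R_3\le-2t$, we have in the same way $R_2+\delta_2\le\min\{v,f\}\le S_1+\beta_1$, and \eqref{Atrunc} applies.
\end{proof}

\section{Universality conditions for even $n$}\label{sec:even}

In this section $n=2k\ge2$ and $m\ge n+2$. We abbreviate
\[
x=R_{n+1},\qquad y=R_{n+2},\qquad\delta=\delta_{n+2}.
\]

We use two families of test lattices. Let $b\in\fg$ have order $w\le f$, let $b'$ have order $S$, and put $E=-bb'$. Suppose that
\begin{equation}\label{Tcond}
S+w\ge-2t,\qquad S-w+d(E)\ge0,\qquad d(E)\ge\min\{v-S,2e\}.
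\end{equation}
By \eqref{good} and Lemma \ref{lem:class}, the rank $n$ lattice
\[
T(b,b')=\prec b,-b\pi^{-2t-2w},\dots,b,-b\pi^{-2t-2w},b,b'\succ
\]
exists and lies in $\cL$. It spans $\HH^{k-1}\perp[b,-bE]$, and $(E_{n-2},E_{n-1},E_n)=(1,b,E)$. By \eqref{alpha},
\begin{align*}
\beta_{n-1}&=\min\{(S-w)/2+e,\ S-w+d(E)\},\\
\beta_{n-2}&=\min\{e+t+w,\ S+2t+w+d(E)\}\qquad(n\ge4).
\end{align*}

Next put $K_\xi=\prec\pi^f,-\xi\pi^{-e-t}\succ$ for $\xi\in\{1,\Delta\}$, and $K'=\prec\pi^{f+1},-\Delta\pi^{1-e-t}\succ$. Concatenating BONGs, define
\[
N_\xi=K_1^{k-1}\perp K_\xi,\qquad N'_\Delta=K_1^{k-1}\perp K',\qquad N'_1=K_1^{k-2}\perp K_\Delta\perp K',
\]
the last only for $n\ge4$. These have scale in $\fp^{-t}$ and norm in $\fp^f$, so they lie in $\cL$. Both $N_\xi$ and $N'_\xi$ have $E_n=\xi$, and $FN_\xi\not\cong FN'_\xi$. The value of $S_n$ is $-e-t$ for $N_\xi$ and $1-e-t$ for $N'_\xi$.

\begin{lem}\label{lem:sigma}
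The number $\sigma$ is the minimum of $S_n$ over all $N\in\cL$ of rank $n$ with $FN\nrep V_{n+2}$, where $\min\emptyset=\infty$.
\end{lem}

\begin{proof}
Such an $N$ has $E_n=D_{n+2}$. Suppose first that $h=d(D_{n+2})<2e$. Lemma \ref{lem:ineq} gives $S_n\ge v-h$ and $h\ge S_1-S_n\ge-2t-2S_n$. Since $h$ is zero or odd, it follows that $S_n\ge\sigma$.

Conversely, put $w=\sigma+h-1$. Then $v-1\le w\le f$ and $w+\sigma\equiv\ord D_{n+2}$. Every $b$ of order $w$ lies in $\fg$. Choose $b'$ of order $\sigma$ with $-bb'\in D_{n+2}F^{\times2}$. Then \eqref{Tcond} holds. By \eqref{dual}, the lattices $T(b,b')$ span two different spaces as $b$ varies, and $V_{n+2}$ fails to represent one of them.

Now let $h\ge2e$. We always have $S_n\ge-e-t$. If equality holds, then $(S_{j-1},S_j)=(f,-e-t)$ and $d_{j-1}\ge2e$ for all even $j$. In that case each $[b_{j-1},b_j]$ is $FK_1$ or $FK_\Delta$, so $FN$ is $FN_1$ or $FN_\Delta$. Put $\xi=D_{n+2}\in\{1,\Delta\}$. If $V_{n+2}\not\cong FN_\xi\perp\HH$, the minimum is attained by $N_\xi$. Otherwise it is attained by $N'_\xi$, except when $n=2$ and $\xi=1$. In that case $V_4\cong\HH^2$ represents every binary space.
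\end{proof}

\begin{prop}\label{prop:evennec}
If $M$ is $(\cL,n)$-universal, then $J^E(n)$ holds. If $n=2$, then moreover $R_3=0$ or $R_3+\delta_3\le v$.
\end{prop}

\begin{proof}
We apply Theorem \ref{thm:beli} at the index $n$.

\smallskip\noindent\textbf{(E1) and (E2).} We have $\min\{d(D_n),d(\Delta D_n)\}=\min\{d(D_n),2e\}$. So (B2) for $N_1$ and $N_\Delta$ gives
\begin{equation}\label{testH}
\delta_n\ge\min\{(x+e+t)/2+e,\ x+e+t,\ x+y+2t+\delta\}.
\end{equation}
Suppose that $x>f$. Then the first two terms exceed $2e$. Also $x+y+2t\ge2x-2f>0$, and $\delta\ge\min\{\delta_n,x-y\}$ by Lemma \ref{lem:alpha}(iv). So the third term exceeds $\delta_n$ or is at least $2x+2t>2e$. This contradicts \eqref{testH}. Hence $x\le f$, and \eqref{testH} reduces to (E2).

By (B1) for $N_1$, either $R_n\le-e-t$ or $R_n+x\le-2t$. As $x\le f$, the latter holds in both cases. Thus $R_j\le0\le R_{j-1}$ for even $j\le n$, and $\ord D_n$ is even.

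Now take $N=T(1,\pi^v)$. Here $r_{n,n}=0$, $\beta_{n-1}=v$ and $\beta_{n-2}\ge v+2t-1$. So $A_n\le0$, which means that
\[
x+\min\{\delta_{n+1},v\}\le v,\quad\text{or}\quad x+y+\delta\le v,\quad\text{or}\quad n\ge4\text{ and }x+y\le1-2t.
\]
By Lemma \ref{lem:alpha}(v), the second alternative implies the first. If $x+y=1-2t$, then $y-x$ is odd, so $y>x$ and $x=0$. This proves (E1) and the assertion for $n=2$.

\smallskip\noindent\textbf{(E3).} We claim that $V_{n+1}$ fails to represent $FN$ for some $N\in\cL$ with $d(E_n)\ge2e$ and $S_n=\iota-e-t$. If $V_{n+1}\not\cong\HH^k\perp[D_{n+1}]$, take $N_1$. Otherwise $V_{n+1}$ represents $\HH^{k-1}\perp[D_{n+1},-\Delta D_{n+1}]$. This space is $FN_\Delta$ if $\iota=1$ and $FN'_\Delta$ if $\iota=0$, and by Lemma \ref{lem:space}(i) we may take the other of these two lattices. For this $N$ we have $r_{n+2,n}\ge\delta$. So (B3) gives $y\le S_n$ or $y+\delta\le2e+S_n$. Either inequality implies (E3).

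\smallskip\noindent\textbf{(E5).} This follows from Lemma \ref{lem:sigma} and \eqref{far}.

\smallskip\noindent\textbf{(E4).} Assume that $\delta=d(D_{n+2})<\min\{\alpha_{n+2},2e\}$ and $\sigma<y$. If $N\in\cL$ has $FN\nrep V_{n+2}$ and $S_n<y$, then (B3) gives
\begin{equation}\label{test4}
y+\alpha_{n+2}+r_{n+1,n-1}-S_n\le2e.
\end{equation}
By Lemma \ref{lem:sigma}, this yields $y+\alpha_{n+2}-\sigma\le2e$.

Let $\sigma\le S<y$ with $S\equiv y$, and put $w=\max\{u(D_{n+1}),-2t-S\}$. By (E3), $v\le\sigma+\delta<y+\delta\le f+1$. So $v\le f$, and hence $w\le f$. Moreover $w\equiv x$. Indeed, $u(D_{n+1})\equiv x$, and if $S<0$ then $\delta>0$, so $x\equiv y\equiv S$.

We may therefore choose $b\in D_{n+1}F^{\times2}$ of order $w$ and $b'\in-bD_{n+2}F^{\times2}$ of order $S$. Then $b\in\fg$, and \eqref{Tcond} follows from $S+\delta\ge v$ and $2S+2t+\delta\ge1$. Take a unit $\varepsilon$ as in \eqref{dual} for $a=D_{n+2}$. Since
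\[
w+d(\varepsilon)\ge(1-2t-y)+(2e-\delta)\ge f\ge v,
\]
we also have $\varepsilon b\in\fg$. One of $T(b,b')$ and $T(\varepsilon b,\varepsilon b')$ spans a space not represented by $V_{n+2}$. For this lattice
\[
r_{n+1,n-1}\ge\min\{2e-\delta,\ \alpha_{n+1},\ S-w+\delta\},
\]
because $(S-w)/2+e$ is the mean of the first and third terms. But $r_{n+1,n-1}<2e-\delta$ by \eqref{test4}. Hence $r_{n+1,n-1}-S\ge\min\{\alpha_{n+1}-S,\delta-w\}$, and \eqref{test4} gives (E4).
\end{proof}

\begin{prop}\label{prop:evensuf}
If $J^0$ and $J^E(n)$ hold, then {\rm(B1)--(B4)} hold at the index $n$ for every $N\in\cL$ of rank $n$.
\end{prop}

\begin{proof}
Condition (B1) follows from (E1), and (B4) from (E5) and Lemma \ref{lem:sigma}. Put $r=r_{n+1,n-1}$, so that $r-S_n\le\lambda\le e+t$ in the notation of Lemma \ref{lem:ineq}. We first show that
\begin{equation}\label{keyeven}
d(E_n)<2e\quad\Longrightarrow\quad r-S_n\le d(E_n)-u(D_{n+1}).
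\end{equation}
If $r>d(D_{n+1})$, then $d(E_{n-1})=d(D_{n+1})$ and Lemma \ref{lem:ineq}(iii) applies. Otherwise Lemma \ref{lem:ineq}(i) and (ii) give $r-S_n\le d(D_{n+1})+d(E_n)-v$ and $r-S_n\le d(E_n)$. This proves \eqref{keyeven}.

\smallskip\noindent\textbf{(B2).} It suffices to show that $A_n\le\delta_n$ and $A_n\le d(E_n)$. Note that
\[
A_n\le x+r-S_n\le x+e+t\le2e.
\]
Suppose that $\delta=2e$. Then $\delta_n\ge x+e+t$. This follows from (E2) if $y\ge-e-t$, and from $\delta_n\ge\min\{2e,x-y\}$ otherwise. Suppose that $\delta<2e$. By \eqref{dom}, either $r_{n+2,n-2}\le\delta$, or $n\ge4$ and $\delta=d(E_{n-2})\ge\nu$. In both cases $A_n\le x+y+2t+\delta$, and (E2) applies. Hence $A_n\le\delta_n$.

For the second inequality we may assume that $d(E_n)<2e$. If $x=0$ or $x+d(D_{n+1})\le v$, then $x\le u(D_{n+1})$ and we use \eqref{keyeven}. If $x+\alpha_{n+1}\le v$, then $A_n\le v-S_n\le d(E_n)$. Otherwise $n\ge4$ and $x+y\le-2t$, by $J^0$ and (E1). Then $A_n\le\nu\le d(E_n)$ by Lemma \ref{lem:ineq}(iv).

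\smallskip\noindent\textbf{(B3).} Suppose that $S_n<y$ and $FN\nrep V_{n+1}$. We must prove that
\begin{equation}\label{goal}
r+r_{n+2,n}+y-S_n\le2e.
\end{equation}
By (E3), $S_n-S_{n-1}\le f$. So $\beta_{n-1}<2e$ and $r$ is an integer. If $\iota=1$, then $r-S_n\ne e+t$, by Lemma \ref{lem:rigid} with $c=D_{n+1}$. Thus $r-S_n\le e+t-\iota$ in all cases, and (E3) gives $r+\delta+y-S_n\le2e$. In particular $\delta<2e$, and we are done if $r_{n+2,n}\le\delta$.

Otherwise $\delta=d(D_{n+2})=d(E_n)<\alpha_{n+2}$ by \eqref{dom}, and $\ord(D_{n+2}E_n)$ is even. The first paragraph of the proof of Lemma \ref{lem:sigma} uses only the value of $d(E_n)$, so it gives $\sigma\le S_n<y$. By (E4), it suffices to show that $r-S_n\le\Lambda$.

If $S_n\not\equiv y$, then $\ord(D_{n+1}E_{n-1})$ is odd, so $r-S_n=-S_n\le-\sigma$. If $S_n\equiv y$, we use \eqref{keyeven}, the bound $r\le\alpha_{n+1}$, and
\[
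r-S_n\le\lambda\le\delta-S_1\le\delta+2t+S_n.
\]
This proves \eqref{goal}.
\end{proof}

\section{Universality conditions for odd $n$}\label{sec:odd}

In this section $n=2k+1\ge3$ and $m\ge n+3$. We abbreviate
\[
y=R_{n+1},\qquad z=R_{n+2},\qquad\delta=\delta_{n+1}.
\]

\begin{lem}\label{lem:C}
Let $c\in F^\times$ and $w=u(c)$. There are lattices $C(c),C'(c)\in\cL$ of rank $n$ with $E_n=c$, $S_n=w$ and
\[
FC(c)\cong\HH^k\perp[c]\not\cong FC'(c).
\]
They satisfy $r_{n+1,n-1}\ge\min\{\delta,e+t+w\}$, except that for $C'(c)$ with $w\equiv f$ the bound is $\min\{\delta,e+t+w-1\}$.
\end{lem}

\begin{proof}
We may assume that $c\in\fg$ and $\ord c=w$. Note that $r_{n+1,n-1}\ge\min\{\delta,d(E_{n-1}),\beta_{n-1}\}$. If $w=f+1$, take $K_1^k\perp\langle c\rangle$ and $K_1^{k-1}\perp K_\Delta\perp\langle\Delta c\rangle$. Both have $d(E_{n-1})\ge2e$ and $\beta_{n-1}>2e$.

Let $w\le f$. Put
\[
C(c)=\prec c,-c\pi^{-2t-2w},\dots,c,-c\pi^{-2t-2w},c\succ.
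\]
Then $E_{n-2}=c$, $E_{n-1}=1$, $\beta_{n-2}=f-w$ and $\beta_{n-1}=e+t+w$.

Let $g$ be the largest odd integer not exceeding $e+t+w$, so that $0<g<2e$. Choose units $\eta,\varepsilon$ with $d(\eta)=g$, $d(\varepsilon)=2e-g$ and $(\varepsilon,\eta)=-1$. Let the BONG of $C'(c)$ consist of $k-1$ copies of the pair $c\varepsilon,-c\varepsilon\pi^{-2t-2w}$, followed by
\[
c\varepsilon,\quad-c\varepsilon\eta\pi^{2e-2g},\quad c\eta.
\]
Here $d_{n-2}=g$ and $d_{n-1}=2e-g$, and \eqref{good} holds. Condition \eqref{class} follows from $w+2e-g\ge v$. To check this inequality, note that its left side is $f+1$ if $w\equiv f$, and $f$ otherwise. In the latter case $v\le f$, because either $f$ is odd, or $w$ is odd and so equals $v$.

Finally $d(E_{n-1})=\beta_{n-1}=g$ by \eqref{alpha}, and $[c\varepsilon,-c\varepsilon\eta,c\eta]$ is anisotropic because $(\varepsilon,\eta)=-1$.
\end{proof}

\begin{prop}\label{prop:oddnec}
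If $M$ is $(\cL,n)$-universal, then $J^E(n-1)$ and $J^O(n)$ hold.
\end{prop}

\begin{proof}
Since $\langle1\rangle\in\cL$, the lattice $M$ is $(\cL,n-1)$-universal, so $J^E(n-1)$ holds. Condition (O1) is (B1) for $C(1)$. Condition (O4) follows from \eqref{far} and Lemma \ref{lem:C} with $c=D_{n+2}$.

\smallskip\noindent\textbf{(O2).} Assume that $y>-e-t$. If $w=u(c)\le f$, then (B2) for $C(c)$ says that $\min\{d(cD_n),\alpha_n\}$ is at least
\begin{equation}\label{testC}
\min\Bigl\{\frac{y-w}2+e,\ y+\delta-w,\ y+e+t,\ y+z+2t+\min\{\rho(c),f-w\}\Bigr\}.
\end{equation}
When $w\le z$, this number equals $\min\{(y-w)/2+e,\ G(c)\}$.

Suppose that $y+z\le-2t$, so that $z<f$. If $w\ge z$, then $\theta_{n+1}\ge y-z+\delta\ge G(c)$ by Lemma \ref{lem:alpha}(iv). If $w<z$, then $(y-w)/2+e\ge y+e+t$, so $G(c)\le\min\{d(cD_n),\alpha_n\}$. Also $G(c)\le\rho(c)$, and domination gives $G(c)\le\theta_{n+1}$. Thus (c) holds.

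Suppose that $y+z>-2t$. Since $R_n\le f$, we have $y-R_n>-2e$. So $y+\delta\ge\alpha_n>0$ by Lemma \ref{lem:alpha}. Hence \eqref{testC} is positive for $c=1$, and $\ord D_n$ is even. If $v\le f$, then \eqref{testC} is at most $0$ for $c=\pi^v$, which forces $y+\delta\le v$. If $v=f+1$, the same inequality follows from (E3) for $n-1$.

In particular $G(1)\le v$. If $y\le-2t$, then $y/2+e\ge y+e+t\ge G(1)$. Otherwise $y/2+e\ge f+\frac12\ge G(1)-\frac12$. As $\delta_n$ and $G(1)$ are integers, \eqref{testC} with $c=1$ gives $\delta_n\ge G(1)$. Thus (b) holds.

\smallskip\noindent\textbf{(O3).} We first show that \eqref{critical} implies \eqref{exc1} for every $c\in F^\times$. By Lemma \ref{lem:space}(i), $V_{n+1}$ fails to represent exactly one of $FC(c)$ and $FC'(c)$. For the corresponding lattice, (B3) gives
\[
z+\rho(c)\le2e+u(c)-r_{n+1,n-1}.
\]
By Lemma \ref{lem:C}, this contradicts \eqref{critical} unless the lattice is $C'(c)$, $u(c)\equiv f$ and $f<z+\rho(c)\le f+1$. In that case $\rho(c)\le 2e$ is an integer, and \eqref{exc1} follows.

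Now let $c$ satisfy \eqref{critical}. By \eqref{exc1}, $u(c)\le\delta-e-t$. Suppose that \eqref{exc2} fails, and take $\varepsilon$ as in \eqref{dual} for $a=D_{n+1}$. Then
\[
2e-\delta\ge d(\varepsilon)\ge\max\{\rho(c),\ v+e+t-\delta\}.
\]
It follows that $v\le f$, that $v-d(\varepsilon)\le f-\rho(c)<z$, and that $v-d(\varepsilon)\le\delta-e-t$. Moreover $u(c\varepsilon)\le\max\{u(c),v-d(\varepsilon)\}$ and $\rho(c\varepsilon)\ge\rho(c)$. So $c\varepsilon$ also satisfies \eqref{critical}.

Therefore $V_{n+1}$ represents both $\HH^k\perp[c]$ and $\HH^k\perp[c\varepsilon]$. By Witt cancellation $(\varepsilon,D_{n+1})=1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:oddsuf}
If $J^O(n)$ holds, then {\rm(B1)--(B4)} hold at the index $n$ for every $N\in\cL$ of rank $n$.
\end{prop}

\begin{proof}
Write $E=E_n$. Then $S_n\ge u(E)$ and $r_{n+2,n}=\rho(E)$. Condition (B1) follows from (O1), and (B4) from (O4) and Lemma \ref{lem:space}(ii).

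Consider the integer $\mu=\min\{r_{n+1,n-1},2e\}-S_n\le\lambda$. By \eqref{dom}, either $\mu\le\delta-S_n$ or $d(E_{n-1})=\delta<2e$. So Lemma \ref{lem:ineq}(ii) and (iii) give
\begin{equation}\label{keyodd}
\mu\le\min\{\delta-u(E),\ e+t\}.
\end{equation}
Put $c=D_{n+2}$ if $u(E)\ge u(D_{n+2})$, and $c=1$ otherwise. In the second case $d(E)>d(D_{n+2})$. Hence in both cases
\begin{equation}\label{compare}
u(c)\le u(E),\qquad\rho(c)\ge\rho(E).
\end{equation}

\smallskip\noindent\textbf{(B2).} By domination and Lemma \ref{lem:ineq}(iv),
\[
\rho(E)\ge\min\{r_{n+2,n-2},d_{n-1}\}\ge r_{n+2,n-2}-S_{n-1}-S_n-2t.
\]
Together with \eqref{Atrunc} and \eqref{keyodd}, this gives $A_n\le\max\{0,G(E)\}$. So it suffices to show that $G(E)\le\min\{d(D_nE),\alpha_n\}$.

In case (a) of (O2) we have $G(E)\le0$. In case (c) we have $G(E)\le G(c)\le\theta_{n+1}$ and $G(E)\le\rho(E)$, and domination applies.

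In case (b) we have $G(E)\le v-u(E)\le d(E)$, so it suffices to show that $G(E)\le G(1)$. This is clear if $\rho(E)\le\rho(1)$. Otherwise $d(E)=\rho(1)$, so $G(E)\le\rho(1)\le y+z+2t+\rho(1)$, and again $G(E)\le G(1)$.

\smallskip\noindent\textbf{(B3).} The hypothesis of (B3) gives $z>S_n$ and $\mu+z+\rho(E)>2e$. By \eqref{keyodd} and \eqref{compare}, $c$ satisfies \eqref{critical}. So it satisfies \eqref{exc1} and \eqref{exc2}. Then
\[
2e<\mu+z+\rho(E)\le(e+t)+z+\rho(c)=2e+1.
\]
All terms are integers, so $\mu=e+t$ and $\rho(E)=\rho(c)$. Hence $\lambda=e+t$ and $u(c)\le u(E)\le\delta-e-t$.

We claim that $\ord E\equiv\ord c$. If $u(E)<u(D_{n+2})$, then $c=1$ and $d(E)>0$, so this is clear. Otherwise $c=D_{n+2}$, and $\delta>0$ gives $z\equiv\ord c\equiv f$. Then $\rho(E)=f+1-z$ is odd, hence positive, and the claim follows.

Now Lemma \ref{lem:rigid} gives $FN\cong\HH^k\perp[E]$, while $V_{n+1}\cong\HH^k\perp[c,-cD_{n+1}]$ by \eqref{exc1}. We have $d(cE)\ge\rho(c)$ and $d(cE)\ge v-u(E)\ge v+e+t-\delta$. So $(cE,D_{n+1})=1$ by \eqref{exc2}, and $FN\rep V_{n+1}$.
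\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:proof}

\begin{lem}\label{lem:descent}
Let $n\ge4$ be even and $m\ge n+3$. Then $J^E(n)$ implies $J^E(n-2)$ and $J^O(n-1)$.
\end{lem}

\begin{proof}
Let $x,y,\delta$ be as in Section \ref{sec:even}, and put $\alpha=\alpha_{n+1}$. We use Lemma \ref{lem:alpha} throughout.

\smallskip\noindent\textbf{The condition $J^E(n-2)$.} We have $R_n+x\le-2t$ and $x\le f$. This gives (E1), and also $R_n+\delta_n\le R_n+\alpha_n\le f$, which gives (E3). At the level $n-2$ we have $\sigma\ge-e-t$, so (E5) holds. For $S<R_n$ we have $\delta_n+2t+S\le e+t$. Hence $\Lambda\le e+t$, and (E4) holds. Finally,
\[
\theta_{n-1}\ge R_{n-1}-x+\alpha_n\ge R_{n-1}+R_n+2t+\delta_n.
\]
The right side is at most $\delta_n$, so (E2) follows from $\delta_{n-2}\ge\min\{\delta_n,\theta_{n-1}\}$.

\smallskip\noindent\textbf{The condition $J^O(n-1)$.} Condition (O1) is clear, and (O4) holds because $y\le f+1\le2e$. We claim that
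\begin{equation}\label{ydelta}
x+y>-2t\quad\Longrightarrow\quad y+\delta\ge\min\{x+\alpha,\ f+1\}.
\end{equation}
Indeed, either $\delta\ge\theta_{n+1}\ge x-y+\alpha$, or $\delta\ge\delta_n$. In the latter case (E2) forces $\delta_n\ge x+e+t$, so $y+\delta\ge f+1$.

Next we show that $\alpha_n-x\ge\min\{e+t,\ x+2t+\alpha\}$. If $x+y\le-2t$, this follows from $\alpha_n-x\ge\alpha-y$. Otherwise it follows from (E2) and \eqref{ydelta}. At the level $n-1$ we have $\rho(c)=\min\{d(cD_{n+1}),\alpha\}$. Hence $G(c)\le R_n-x+\alpha_n\le\theta_n$ for all $c$, and (O2)(c) holds.

For (O3), suppose that $u(c)<x$ and $x+\rho(c)>f$. Then $x+\alpha>f$, so $x+y>-2t$, and (E1) gives $x+\delta_{n+1}\le v$. Thus $d(c)\ge v-u(c)>\delta_{n+1}$, and so $\rho(c)=\delta_{n+1}$. It follows that $x+\rho(c)=v=f+1$.

By \eqref{ydelta} we get $y+\delta\ge f+1$. So $\iota=1$ by (E3), and $\delta_n\ge x+e+t$ by (E2). The latter gives $d(D_n)+\rho(c)>2e$, which yields \eqref{exc2} and $(cD_{n+1},D_n)=1$. Since $\rho(c)=f+1-x>0$, we have $\ord c\equiv\ord D_{n+1}\equiv f$. Finally, $\iota=1$ and Witt cancellation give
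\[
V_n\cong\HH^{n/2-1}\perp[D_{n+1},-D_{n+1}D_n],
\]
and this space represents $\HH^{n/2-1}\perp[c]$. So \eqref{exc1} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Theorem 2.3]{HHX}, the condition on $m$ says exactly that $FM$ represents all spaces of dimension $n$. It is necessary, because every space carries a member of $\cL$.

Suppose that $M$ is $(\cL,n)$-universal. Then it is $(\cL,j)$-universal for all $j\le n$. By Propositions \ref{prop:evennec} and \ref{prop:oddnec}, only $J^0$ remains to be proved. For $N=\langle1\rangle$, (B1) gives $R_1=0$, (B2) gives $d(a_1)\ge A_1=\alpha_1$, and (B3) gives the last assertion of $J^0$. For $N=\langle\pi^v\rangle$, (B2) gives $A_1\le0$, that is, $R_2+\delta_2\le v$. The bound on $R_3+\delta_3$ comes from Proposition \ref{prop:evennec} in rank $2$.

Conversely, assume the stated conditions. By Lemma \ref{lem:descent}, $J^E(j)$ holds for all even $j$ and $J^O(j)$ for all odd $j$ in the range $2\le j\le n$. In particular $R_4\le f+1\le2e$, so $M$ is $(\cL,1)$-universal by Lemma \ref{lem:one}.

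Let $2\le j\le n$, suppose that $M$ is $(\cL,j-1)$-universal, and let $N\in\cL$ have rank $j$. Conditions (B1)--(B4) hold at the indices below $j$ by Lemma \ref{lem:step}. They hold at $j$ by Proposition \ref{prop:evensuf} or \ref{prop:oddsuf}. Since $FN\rep FM$, Theorem \ref{thm:beli} gives $N\rep M$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Lemma \ref{lem:ineq}(i) applies to $M$. So $R_1=0$ and (E1) force (i), and we may assume (i). Then (E1) and (O1) hold, and $R_j\ge-2t$ for all $j$. Since $v+2t\le e+t<2e$, we also get $R_j+\delta_j\ge v$ for all $j$. Put $y=R_{k+2}$ and $\delta=\delta_{k+2}$.

We show that $J^0$, (E2) and (E3) together are equivalent to $y+\delta=v$. If $J^0$ holds, then $\alpha_1\le v$ by Lemma \ref{lem:alpha}(iii), so $\delta_k\le\alpha_k\le\alpha_1+2t\le v+2t$. If $v<f$, then (E2) gives $y+\delta\le v$. If $v=f$, then $f$ is odd, so $\iota=0$ and (E3) gives the same bound. Conversely, let $y+\delta=v$. Then (E2) and (E3) are clear. Moreover $R_2+\delta_2\le\alpha_1\le\alpha_{k+1}\le v\le d(a_1)$ by Lemma \ref{lem:alpha}(i) and (v), so $J^0$ holds.

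Now assume $y+\delta=v$, so that $\delta\le v+2t$. If $d(D_{k+2})=\delta$, then $\sigma=v-\delta=y$. This is the case under the hypothesis of (E4), and also when $R_{k+3}-y>2e$. Hence (E4) is void, and (E5) means that $R_{k+3}-y\le2e$.

Let $n$ be odd. If $y+R_{n+2}>-2t$, then $G(1)\le v\le\delta_n$. Otherwise $R_{n+2}=0$, and $G(c)\le y+\delta\le\theta_{n+1}$. So (O2) holds.

We have $2e+u(c)-\delta\ge f$, with equality only if $u(c)=0$ and $v=f$. In that case $\ord c\not\equiv f$. So \eqref{critical} and \eqref{exc1} are incompatible, and (O3) becomes the second assertion of (iii). Since $u(D_{n+2})\le R_{n+2}$, condition (O4) becomes the first.
\end{proof}

\section{Proof of Theorem \ref{thm:reduction}}\label{sec:red}

Both parts adapt classical ideas. Part (i) follows O'Meara's description of norm groups \cite[\S93A]{OM}. Part (ii) is a variant of the uniqueness of maximal lattices \cite[91:2]{OM}, proved by Witt's reflection argument.

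\begin{proof}[Proof of Theorem \ref{thm:reduction}]
(i) Let $\fs$ be the largest scale of a member of $\mathcal K$, and let $\fg'$ be the union of the sets $Q(K)$ with $K\in\mathcal K$. Consider the Gram matrices of $n$-tuples of vectors in members of $\mathcal K$. They are closed under addition and under multiplication by squares of integers. Since $-1$ is a sum of squares in $\mathbb Z_2$, they form a group. In particular $\fg'$ is a group, and $2\fs\subseteq\fg'\subseteq\fs$.

This group of matrices contains all diagonal matrices over $\fg'$. Every element of $\fs$ is a value $B(x,y)$ in some member of $\mathcal K$. Hence the group contains all symmetric matrices over $\fs$ with diagonal in $\fg'$. It follows that
\[
\mathcal K=\{N\mid\fs N\subseteq\fs,\ Q(N)\subseteq\fg'\}.
\]

Scale the forms so that $1\in\fg'\subseteq\cO$. Then $\fs=\fp^{-t}$ with $0\le t\le e$, and $\fp^f\subseteq\fg'$. Let $v\le f+1$ be the least odd order of an element of $\fg'$. The residue field is perfect, so successive approximation gives $\fp^v\subseteq\fg'$. Thus $\fg\subseteq\fg'$. If $c\in\fg'\setminus\fg$, then some $c-\xi^2\in\fg'$ has odd order less than $v$, which is impossible. Hence $\fg'=\fg$.

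(ii) Each step strictly decreases the norm ideal, so it suffices to treat one step. Let $q$ be the quadratic form induced by $\pi^{-r}Q$ on $M/\fp M$, and let $b$ be its polar form. Let $X$ be the chosen subspace, and let $N\subseteq M$ be integral. Then $q$ vanishes on the image $Y$ of $N$. Replace $N$ by an image under $O(M)$ for which $\dim(X\cap Y)$ is maximal. We claim that $Y\subseteq X$, which proves the assertion.

Suppose that $y\in Y\setminus X$. By the maximality of $X$, there is $x\in X$ with $b(x,y)\ne0$. Then $x\notin Y$ and $q(x-y)\ne0$. A lift of $x-y$ is a norm generator of $M$, so the reflection in it lies in $O(M)$. On $M/\fp M$ this reflection fixes $X\cap Y$ pointwise and sends $y$ to $x$. It therefore increases $\dim(X\cap Y)$, a contradiction.
\end{proof}

\end{document}
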